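# Exact matching and stability at all wavelengths of local density functionals for superfluid Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulet, Wlazłowski and Magierski built a local functional for superfluid Fermi gases from the equation of state, effective mass and gap of the uniform gas. Their parameters are truncated series, and the prescribed state is only required to solve the uniform self-consistent equations. We carry out the matching exactly, for any gap, temperature and momentum cutoff. We then prove, in the zero-range limit, that the static density response of the resulting functional obeys

$$
\frac1{\chi(q)}\ \ge\ \frac{\partial\mu}{\partial n}+\frac{1-12s-3s^2}{36\,m^\star n}\,q^2,\qquad s=-\frac{d\ln m^\star}{d\ln n}\in\left[-\tfrac13,\tfrac19\right],
$$

at every wave number, coupling and temperature. Positive compressibility implies linear stability at all wavelengths whenever $-3/2\le s\le\sqrt{39}/3-2$. The constant in the bound and the upper limit on $s$ are optimal. The conditions hold for the standard input from weak coupling to unitarity, and in the molecular limit.

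---

The Superfluid Local Density Approximation (SLDA) of Bulgac [1,2] describes a strongly paired Fermi gas at the cost of a Bogoliubov–de Gennes (BdG) calculation. Boulet, Wlazłowski and Magierski [3] extended it from unitarity to all negative scattering lengths. Their functional, called SLDAE, is still the one used for this range in the W-SLDA Toolkit [4]. Its couplings follow from uniform-matter data through an eighth-order expansion in the gap and a truncated solution of a differential equation. That construction assumes zero temperature and a quasi-particle minimum at nonzero momentum, and it leaves an unexplained cutoff dependence.

Matching to uniform matter has several precedents. The zero-temperature integrals are known in closed form [5,6]. The SLDA matching equations were solved numerically at unitarity [2] and on both sides of it [7]. In nuclear physics, the pairing strength has been obtained from a prescribed gap at finite cutoff [8,9].

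Such a procedure does not ensure that the prescribed state is a minimum once the fields may vary in space. Nuclear functionals with good bulk properties can have spurious finite-wavelength instabilities [10], and the Hartree term of the SLDAE is attractive. The inhomogeneous response of superfluid functionals has been studied numerically [7,11] and by gradient expansion [12]. To our knowledge, no criterion covering all wavelengths and couplings is available.

This work has two aims. The first is to make the matching exact, which needs only a short convexity argument (Theorem 1). The second, and main, aim is to prove that the uniform input alone controls stability at all wavelengths (Theorem 2). The constant that appears is known from the long-wavelength expansion of the *unpaired* gas: it is the Kirzhnits coefficient [13] with its effective-mass correction [14]. What is new is that it gives a lower bound at every wave number, for any gap and temperature.

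## I. Local functional and exact matching

We consider an unpolarized gas in three dimensions, with $m=\hbar=k_B=1$ and $\int_k=\int d^3k/(2\pi)^3$. In terms of the normal, kinetic, anomalous and current densities,

$$
\mathcal E=A(n)\frac\tau2+\mathcal B(n)+g(n)|\nu|^2+[1-A(n)]\frac{\mathbf j^2}{2n},\qquad
\frac1g=\tilde C(n)-\int_k\frac1{Ak^2}. \tag{1}
$$

In the notation of Ref. [3], $A=\alpha=1/m^\star$, $\mathcal B=\frac35Bn\varepsilon_F$ and $\tilde C=n^{1/3}/C$. At $T>0$ we subtract $T$ times the quasi-particle entropy and allow the couplings to depend on $T$. We omit the current term until Appendix C, which shows that it changes no conclusion.

For $g<0$ one has $g|\nu|^2=\min_\Delta(-2\,\mathrm{Re}\,\Delta^*\nu-|\Delta|^2/g)$. At fixed profiles $n(\mathbf r)$ and $\Delta(\mathbf r)$, the free energy is convex in the generalized density matrix. Its minimum is therefore given by the Lagrange dual

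$$
F[n,\Delta]=\max_U\Big\{\Omega[A(n),U,\Delta]-\int Un\Big\}+\int W,\qquad W=\mathcal B(n)-\tilde C(n)|\Delta|^2 . \tag{2}
$$

Here $\Omega$ is the grand potential of the BdG Hamiltonian with single-particle part $-\frac12\nabla\cdot A\nabla+U$, plus the local counterterm $|\Delta|^2\int_k(Ak^2)^{-1}$. The chemical potential is included in $U$.

For uniform fields we take $\Delta\ge0$ and write

$$
U=-\bar\mu,\qquad e=\frac{Ak^2}{2},\qquad \varepsilon=e-\bar\mu,\qquad E=\sqrt{\varepsilon^2+\Delta^2}.
$$

Then $\Omega=-p$ per unit volume, with

$$
p(\bar\mu,\Delta)=\int_k\Big(\phi-\varepsilon-\frac{\Delta^2}{2e}\Big),\qquad \phi(\varepsilon,\Delta)=2T\ln\Big(2\cosh\frac E{2T}\Big), \tag{3}
$$

and $\phi=E$ at $T=0$. Subscripts on $p$ and $\phi$ denote derivatives. The spin-summed occupation is $f=1-\phi_\varepsilon$.

We assume throughout that $\Delta>0$ or $T>0$, and use three properties of $\phi$:

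1. It is convex in $(\varepsilon,\Delta)$, being an increasing convex function of $E$, and $\phi_{\varepsilon\varepsilon}>0$.
2. It is strictly concave in $\Delta^2$, because $\tanh(E/2T)/E$ decreases with $E$.
3. At large $e$, $f\simeq\Delta^2/2e^2$ and $\phi_\Delta\simeq\Delta/e$.

### A. Constraints from the uniform gas

The input at temperature $T$ consists of the free-energy density $\mathcal F(n)$, the inverse effective mass $A(n)>0$ and the gap $\Delta(n)$, all twice continuously differentiable.

**Theorem 1.** *Let $\int_k$ run over a ball, a Brillouin zone or all momenta. Suppose $0<n<2\int_k1$ and $\Delta(n)>0$. There is exactly one choice of $\tilde C(n)$ and $\mathcal B(n)$ for which the lowest uniform state of density $n$ has gap $\Delta(n)$ and free energy $\mathcal F(n)$. It is*

$$
\tilde C=-\frac{p_\Delta}{2\Delta},\qquad \mathcal B=\mathcal F+p-\bar\mu n+\tilde C\Delta^2, \tag{4}
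$$

*where $\bar\mu$ is the unique solution of $p_{\bar\mu}=n$. The uniform minimizer is unique up to a phase.*

*Proof.* By property 1, $p_{\bar\mu}=\int_kf$ increases strictly from $0$ to $2\int_k1$, which fixes $\bar\mu$. Stationarity of (2) in $\Delta$ and the prescribed value of the minimum force (4). At finite cutoff this gives $1/g=-\int_k\phi_\Delta/2\Delta<0$.

Conversely, assume (4). For any uniform trial gap $\Delta'$, the choice $U=-\bar\mu$ in (2) gives, per unit volume,

$$
F(n,\Delta')\ge\bar\mu n-p(\bar\mu,|\Delta'|)-\tilde C|\Delta'|^2+\mathcal B,
$$

with equality at $|\Delta'|=\Delta$. By property 2 the right side is strictly convex in $|\Delta'|^2$. By (4) it is stationary at $\Delta^2$, where it equals $\mathcal F$. ∎

If $T>0$ and $\Delta(n)=0$, the converse argument works for any $\tilde C\le-\partial p/\partial(\Delta^2)$. Temperature-dependent couplings, suggested in Ref. [3], can thus reproduce a prescribed critical temperature together with the free energy on both sides of it.

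### B. Closed form at zero temperature

Take $T=0$ and no cutoff. Following Ref. [3], set

$$
\mathcal F=\tfrac35\xi n\varepsilon_F,\qquad \Delta=\eta\varepsilon_F,\qquad \bar\mu=-b\varepsilon_F,\qquad \tilde C=\frac{3n}{c\,\varepsilon_F}.
$$

With $R=\sqrt{b^2+\eta^2}/\alpha$ and $x=b/(\alpha R)$, the number and gap equations are [3,6]

$$
1=\tfrac{3\pi}4R^{3/2}\big[xP_{1/2}(x)-P_{3/2}(x)\big],\qquad \frac\alpha c=\tfrac\pi8R^{1/2}P_{1/2}(x).
$$

Let $\mathrm K$ and $\mathrm E$ be the complete elliptic integrals of parameter $\kappa=(1-x)/2$. The Legendre functions satisfy $P_{-1/2}=2\mathrm K/\pi$, $P_{1/2}=2(2\mathrm E-\mathrm K)/\pi$ and $3P_{3/2}=4xP_{1/2}-P_{-1/2}$. As in Ref. [5], this gives a parametric solution:

$$
R=[(1-\kappa)\mathrm K+(2\kappa-1)\mathrm E]^{-2/3},\quad
\frac\eta\alpha=2R\sqrt{\kappa(1-\kappa)},\quad \frac b\alpha=(1-2\kappa)R,\quad \frac\alpha c=\frac{\sqrt R}4(2\mathrm E-\mathrm K). \tag{5}
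$$

By Theorem 1, each $\eta/\alpha>0$ corresponds to exactly one $\kappa\in(0,1)$. The range $\kappa<1/2$ is the molecular side, excluded in Ref. [3].

Since $p$ is homogeneous of degree $5/2$, we have $\frac52p=\bar\mu n-2\tilde C\Delta^2$. Equation (4) becomes

$$
B=\xi+b+\frac{\eta^2}{c}. \tag{6}
$$

This replaces the differential equation for $B$. The unitary values tabulated in Ref. [3] give $0.36-0.62-0.46^2/9.38\simeq-0.28$, the value of $B$ listed there.

### C. Residual cutoff dependence

Reference [3] combines infinite-cutoff couplings with the in-medium subtraction at a finite cutoff $k_c$. At $T=0$ and $\bar\mu>0$ this amounts to

$$
\tilde C=\mathcal P\!\int_{k<k_c}\Big(\frac1{2\varepsilon}-\frac1{2E}\Big),\qquad n=\int_{k<k_c}f .
$$

Over all momenta $\mathcal P\int_k(1/\varepsilon-1/e)=0$, so these are the exact equations with their tails removed. The first tail is $O(k_c^{-3})$. The second is the familiar $k^{-4}$ tail of the momentum distribution [15], which contains a density

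$$
n_>=\frac{\Delta^2}{\pi^2A^2k_c}+O(k_c^{-3}),\qquad \frac{n_>}n\simeq\frac34\Big(\frac\eta\alpha\Big)^2\frac{k_F}{k_c}.
$$

The computed $\Delta$ and $\bar\mu$ therefore belong to the density $n+n_>$ at frozen couplings, and carry errors of order $1/k_c$.

The energy is less sensitive. One has $A\tau/2+g|\nu|^2-\bar\mu n=-\int_{k<k_c}(E-\varepsilon)^2/2E$, whose tail is $O(k_c^{-3})$. Let $\mathcal E_0$ be the exact kinetic plus pairing energy at frozen couplings. Up to $O(k_c^{-3})$, the computed value is

$$
\mathcal E_0(n+n_>)-n_>\mathcal E_0'(n+n_>)=\mathcal E_0(n)+O(k_c^{-2}).
$$

This is the pattern reported and left open in Ref. [3]. For a fixed momentum cutoff, evaluating (4) at that cutoff removes these errors exactly in uniform matter.

## II. Stability against inhomogeneous perturbations

From now on the cutoff is removed. The function $W$ in (2) may be any twice continuously differentiable function of $n$ and $|\Delta|^2$. Higher powers of the pairing field, as envisaged in Ref. [3], are thus included.

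### A. Second variation

Perturb a uniform state by $\sqrt2\cos(\mathbf q\cdot\mathbf r)$ times the amplitudes $\delta n$, $\delta U$ and $\delta\Delta=d_1+id_2$. By translation and reflection symmetry, these modes and their translates diagonalize the second variation. Define

$$
s=\frac{d\ln A}{d\ln n},\qquad a=\frac{\delta A}A=s\frac{\delta n}n,\qquad Q=\frac{Aq^2}2,\qquad u=\delta U-\frac{aQ}2,\qquad w(e)=u+ae .
$$

Subscripts $\pm$ refer to the momenta $\mathbf k_\pm=\mathbf k\pm\mathbf q/2$, and $\overline h=(h_++h_-)/2$ for a function $h(e)$. The single-particle vertex is $\delta U+\delta A\,\mathbf k_+\!\cdot\mathbf k_-/2=\overline w$.

In terms of Pauli matrices, the Nambu propagator is $\mathcal G=(i\omega-\varepsilon\hat\tau_3-\Delta\hat\tau_1)^{-1}$ and the full vertex is $V=\overline w\hat\tau_3+d_1\hat\tau_1-d_2\hat\tau_2$. The term of $\Omega$ quadratic in $V$ is $-\Pi_q/2$ per unit volume, where $\Pi_q$ is the renormalized bubble $-T\sum_\omega\int_k\mathrm{tr}(\mathcal G_+V\mathcal G_-V)$. With $\tilde\omega=\sqrt{\omega^2+\Delta^2}$, the trace gives

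$$
\Pi_q=\int_k\Big\{2T\sum_\omega\frac{Z}{(\tilde\omega^2+\varepsilon_+^2)(\tilde\omega^2+\varepsilon_-^2)}-\frac{(d_1-a\Delta)^2+d_2^2}{e}\Big\}, \tag{7}
$$

$$
Z=\overline w^2(\tilde\omega^2-\varepsilon_+\varepsilon_-)-2\overline wd_1\Delta(\varepsilon_++\varepsilon_-)+d_1^2(\omega^2-\Delta^2+\varepsilon_+\varepsilon_-)+d_2^2(\tilde\omega^2+\varepsilon_+\varepsilon_-).
$$

The sum is over fermionic Matsubara frequencies, and $T\sum_\omega\to\int d\omega/2\pi$ at $T=0$. The last term in (7) comes from the counterterm. It is independent of $q$ and leaves an integrand of order $k^{-4}$.

The second-order change of (2) is $H_q/2$ per unit volume, with

$$
H_q(\delta n,d_1,d_2)=\max_u\{-\Pi_q-2u\,\delta n\}-aQ\,\delta n+L(\delta n,d_1,d_2). \tag{8}
$$

The quadratic form $L$ collects the second derivatives of $W$ and the term in $A''$. It does not depend on $q$. The form $H_0$ is the Hessian for uniform variations.

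### B. The bound

**Theorem 2.** *For every uniform state with $s\le1/9$ and every $q\ne0$,*

$$
H_q\ge H_0+\Gamma(s)\,\frac{Aq^2}{n}\,\delta n^2,\qquad
\Gamma(s)=\begin{cases}(1-12s-3s^2)/36,&-\frac13\le s\le\frac19,\\[2pt] -s(3+2s)/6,&s\le-\frac13.\end{cases} \tag{9}
$$

*The inequality is strict if $\delta\Delta\ne0$.*

For the functional of Theorem 1, the function $F(n,\Delta)-\mathcal F(n)$ is nonnegative and vanishes at the matched state. Hence $H_0\ge\mathcal F''\delta n^2$. The static response, defined by $\delta n=-\chi(q)V_{\rm ext}$, satisfies $1/\chi=\min_{\delta\Delta}H_q/\delta n^2$. We obtain the following.

**Corollary.** *Suppose that the input satisfies*

$$
\mathcal F''(n)>0,\qquad -\tfrac32\le s\le s_+\equiv\tfrac{\sqrt{39}}3-2\simeq0.0817 . \tag{10}
$$

*Then $\Gamma(s)\ge0$, the second variation at the matched state is positive definite for every $q\neq0$, and*

$$
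\frac1{\chi(q)}\ge\mathcal F''(n)+\Gamma(s)\frac{Aq^2}n . \tag{11}
$$

No condition is placed on the size or density dependence of the gap, or on the sign of $\bar\mu$.

### C. Derivation

The idea is to compare the bubble at wave number $q$ with the uniform bubble of a reduced density of states. Write $\int_k=\int\rho\,de$, with $\rho=\rho_0\sqrt e$ for $e>0$ and $\rho=0$ otherwise. Let $y=t(1-t)Q$ and $\langle\cdot\rangle=\int_0^1dt$. Define

$$
\rho_q(e)=\langle\rho(e-y)\rangle,\qquad \sigma=\rho-\rho_q,\qquad \sigma_1=\int_0^e\sigma,\qquad \sigma_2=\int_0^e\sigma_1,\qquad N=\int_0^e\rho=\tfrac23e\rho .
$$

Since $\rho$ increases, $\sigma>0$ for $e>0$. Introduce also

$$
dm=\phi_{\varepsilon\varepsilon}\,de,\qquad \psi(e)=-w(e)-d_1\,\frac{\phi_{\varepsilon\Delta}}{\phi_{\varepsilon\varepsilon}} .
$$

The measure $dm$ is positive, and integration by parts gives $n=\int N\,dm$. The following two lemmas are proved in Appendices A and B.

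**Lemma 1.** *For $q\neq0$ and the same $u,a,d_1,d_2$ in both bubbles,*

$$
\Pi_0-\Pi_q\ge\int\big(\sigma\psi^2+2a\sigma_1\psi+2a^2\sigma_2\big)\,dm-\tfrac12a^2Qn,
$$

*with equality exactly when $d_1=d_2=0$.*

**Lemma 2.** *For all $e,Q>0$, the ratios*

$$
X_1=\frac{Q\rho\rho_q}{\sigma N},\qquad X_2=\frac{\rho\sigma_1}{\sigma N},\qquad X_3=\frac{\sigma_1^2/\sigma-2\sigma_2}{QN}
$$

*satisfy $0\le3(3-X_2)\le18-X_1$ and $X_3\le1/6$.*

*Proof of Theorem 2.* At $q=0$ the frequency sum in (7) is $w^2\phi_{\varepsilon\varepsilon}+2wd_1\phi_{\varepsilon\Delta}$ plus terms independent of $u$. Therefore

$$
\partial_u\Pi_0=-2\int\rho\psi\,dm,\qquad \partial_u^2\Pi_0=2\int\rho\,dm .
$$

Let $u_0$ be the maximizer in (8) at $q=0$, and $\psi_0$ the corresponding function. Then $\int\rho\psi_0\,dm=\delta n$.

In $H_q$ we use the trial value $u=u_0-\theta$, for which $\psi=\psi_0+\theta$. At this value the $q=0$ expression lies $\theta^2\int\rho\,dm$ below its maximum. Lemma 1 then gives

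$$
H_q-H_0\ge\int\big(\sigma\psi^2+2a\sigma_1\psi+2a^2\sigma_2-\theta^2\rho\big)\,dm-\tfrac12a^2Qn-aQ\,\delta n, \tag{12}
$$

strictly if $\delta\Delta\neq0$. If $\delta n=0$, then $a=0$ and the choice $\theta=0$ proves (9).

Otherwise we use homogeneity to set $\delta n=n$, so that $a=s$ and

$$
\int(N-\rho\psi+\theta\rho)\,dm=0 .
$$

Add $2\theta$ times this identity to (12), and use $n=\int N\,dm$. The right side becomes $\int I\,dm$, with

$$
I=\sigma\psi^2-2(\theta\rho-s\sigma_1)\psi+2s^2\sigma_2+\theta^2\rho+2\theta N-\big(s+\tfrac12s^2\big)QN .
$$

Complete the square in $\psi$ and put $\theta=\ell Q$. This removes all reference to $\bar\mu$, $\Delta$ and $T$:

$$
\frac I{QN}\ge2\ell-\ell^2X_1+2s\ell X_2-s^2X_3-s-\tfrac12s^2 .
$$

By Lemma 2,

$$
\frac I{QN}\ge2(1+3s)\ell-18\ell^2-s-\tfrac23s^2+\ell(3\ell-2s)(3-X_2). \tag{13}
$$

For $-1/3\le s\le1/9$, take $\ell=(1+3s)/18$. Then $\ell\ge0$ and $3\ell-2s=(1-9s)/6\ge0$, so the last term is nonnegative. The other terms sum to $(1-12s-3s^2)/18$. For $s\le-1/3$, take $\ell=0$.

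In both cases $I\ge2\Gamma(s)QN$. Integrating gives $H_q-H_0\ge\Gamma(s)Aq^2n$, which is (9). ∎

### D. Optimality

Take $T=0$, $A\propto n^s$ with any real $s$, and a gap independent of density. For $\delta\Delta=0$ we then have $H_0=\mathcal F''\delta n^2$. Moreover, (12) becomes an equality after maximization over $\theta$.

Set $\delta n=n$ and let $\Delta\to0$ at fixed $q$. The measure $dm=\Delta^2E^{-3}de$ tends to $2\delta(e-A\varepsilon_F)\,de$. The limit may be taken in (12), since the integrand grows at most as $e^{3/2}$. At $e=A\varepsilon_F$ one has $\psi_0\to N/\rho=2e/3$. For small $Q$,

$$
\sigma=\frac{Q\rho}{12e}+O(Q^2),\qquad \sigma_1=\frac{Q\rho}6+O(Q^2),\qquad \sigma_2=\frac{QN}6+O(Q^2),
$$

and the optimal $\theta$ is $O(Q)$. Hence

$$
\lim_{\Delta\to0}(H_q-H_0)=Qn\Big(\frac1{18}+\frac s3+\frac{s^2}3-\frac{s^2}2-s\Big)+O(q^4)=\frac{1-12s-3s^2}{36}Aq^2n+O(q^4).
$$

This agrees with the extended Thomas–Fermi result [14]. It shows that $\Gamma(s)$ cannot be increased anywhere in $[-1/3,1/9]$.

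If $s>s_+$, we may choose first $q$ and then $\Delta>0$ so small that $H_q-H_0<0$. This difference does not involve $\mathcal F$. A sufficiently small $\mathcal F''>0$ then gives $H_q<0$. The upper limit in (10) is therefore optimal.

## III. Applications

### A. From weak coupling to unitarity

We check (10) for the APS input used in Refs. [3,4]. Its constants, starred here to avoid a clash of notation, are

$$
u_*=\frac5{24},\qquad v_*=\frac{6(11-2\ln2)}{35\pi}\simeq0.5246,\qquad w_*=\frac{24(1-7\ln2)}{35\pi},\qquad x_*=-0.75 .
$$

Put $l=1/|a_sk_F|\ge0$ and $D=(l+v_*)^2+u_*^2$. The input reads

$$
\xi=1-\frac{16}{3\pi}\arctan\frac{u_*}{l+v_*},\qquad A=1-\frac{h_1}D-\frac{h_2\,l(l+v_*)}{D^2},
$$

with $h_1=(7x_*v_*-5w_*)/9\pi\simeq0.0513$ and $h_2=-(2w_*+7x_*v_*)/9\pi\simeq0.1569$.

*Compressibility.* Since $n\partial_n=-\frac13l\partial_l$ on functions of $l$,

$$
\frac{3n\mathcal F''}{2\varepsilon_F}=1-\frac{16}{3\pi}\Big[\arctan\frac{u_*}{l+v_*}+\frac{3u_*l}{5D}+\frac{u_*l^2(l+v_*)}{5D^2}\Big].
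$$

With $t=l/(l+v_*)$, the bracket is at most $u_*(1+t+t^2)/(l+v_*)\le u_*/v_*$. The right side is therefore at least $1-16u_*/(3\pi v_*)>0.32$.

*Effective mass.* From $l/(l+v_*)^3\le4/(27v_*^2)$ we get

$$
A\ge1-\frac{h_1}{u_*^2+v_*^2}-\frac{4h_2}{27v_*^2}>\frac34 .
$$

Differentiation gives

$$
D^2\frac{dA}{dl}=(2h_1-h_2)v_*+2l\Big[h_1-h_2+2h_2\frac{(l+v_*)^2}D\Big].
$$

As $\frac12<(l+v_*)^2/D<1$, this lies between $-0.03$ and $0.42\,l$. Also $l/D^2\le27/(256v_*^3)<0.74$ and $l^2/D^2\le1/(16v_*^2)<0.23$. Thus $s=-(l/3A)\,dA/dl$ satisfies $-0.05<s<0.01$.

The exactly matched APS functional is consequently stable at every wavelength and every coupling, with

$$
\frac n{\chi(q)}>0.21\,\varepsilon_F+0.018\,q^2 . \tag{14}
$$

The original unitary SLDA [2] has $s=0$ and $\xi>0$, so it is covered as well.

### B. The molecular limit

For $\bar\mu<0$, the observable gap is $E_{\min}=\sqrt{\bar\mu^2+\Delta^2}$. Because $p_{\bar\mu\Delta}=\int\rho'\phi_\Delta\,de>0$, $\bar\mu$ decreases with $\Delta$ at fixed $n$. Hence $E_{\min}$ increases strictly with $\Delta$ and may replace it as input.

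Take $T=0$, $A=1$ and $0<na_s^3\ll1$. To leading order in the interactions with dimers, the input is

$$
\mathcal F=-\frac n{2a_s^2}+\frac\pi4a_{dd}n^2,\qquad E_{\min}=\frac1{2a_s^2}+\frac\pi2(3a_{ad}-a_{dd})n .
$$

The dimer–dimer and atom–dimer scattering lengths are $a_{dd}\simeq0.60a_s$ and $a_{ad}\simeq1.18a_s$ [16].

With $\bar\mu=-k_0^2/2$, Eq. (3) gives

$$
p=-\frac{k_0\Delta^2}{4\pi}-\frac{\Delta^4}{32\pi k_0^3}+O(\Delta^6).
$$

Thus $\Delta^2\simeq4\pi k_0n$ and $E_{\min}\simeq k_0^2/2+4\pi n/k_0$. To the same order, (4) yields

$$
4\pi\tilde C=\frac1{a_s}+\frac\pi2a_s(3a_{ad}-a_{dd}-6a_s)\,n,\qquad \mathcal B=\frac\pi4(6a_{ad}-a_{dd}-14a_s)\,n^2 . \tag{15}
$$

Both corrections vanish for the mean-field values $a_{dd}=2a_s$ and $a_{ad}=8a_s/3$, as they must. For the physical values $\mathcal B$ is attractive. Since $\mathcal F''=\pi a_{dd}/2>0$ and $s=0$, the Corollary shows that this attraction causes no linear instability.

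## IV. Conclusion

The equation of state, effective mass and gap determine the local functional (1) exactly, on both sides of the crossover and at any temperature in the superfluid phase. Two conditions on the same input, Eq. (10), guarantee that the prescribed state is stable against small perturbations of every wavelength. The accompanying bound on the static response has an optimal constant.

Theorem 2 concerns the second variation of the unpolarized functional in the zero-range limit. It does not exclude lower states at finite amplitude, and it does not cover lattice artifacts or spin imbalance. It also does not measure how closely the functional reproduces the response of the underlying many-body system. It does give a test of this: a measured response that violates (11) cannot be reproduced by any functional of the form (2) matched to the same input.

## Appendix A: Proof of Lemma 1

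Write $[h]=(h_+-h_-)/(e_+-e_-)$. The Matsubara representations

$$
\phi_\varepsilon=2T\sum_\omega\frac{\varepsilon}{\tilde\omega^2+\varepsilon^2},\qquad \phi_\Delta=2T\sum_\omega\frac{\Delta}{\tilde\omega^2+\varepsilon^2}
$$

turn the frequency sum in (7) into

$$
-\overline w^2[f]+2\overline wd_1[\phi_\Delta]+d_1^2M_q+d_2^2M'_q . \tag{A1}
$$

Here, with $\gamma=1/(e+z)$ and $z=-\bar\mu+i\tilde\omega$,

$$
M_q=2T\sum_\omega\mathrm{Re}\,\frac{\Delta^2\gamma_+\gamma_-+\omega^2\gamma_+\gamma_-^*}{\tilde\omega^2},\qquad M'_q=2T\sum_\omega\mathrm{Re}\,\gamma_+\gamma_-^* ,
$$

and $M_0=\phi_{\Delta\Delta}$. The counterterm cancels in $\Pi_0-\Pi_q$.

We use the Feynman parametrization $[h]=\langle h'(te_++(1-t)e_-)\rangle$. The argument of $h'$ equals $\frac A2|\mathbf k+(t-\frac12)\mathbf q|^2+y$. If $h'=O(e^{-2})$, a shift of $\mathbf k$ therefore gives

$$
\int_k[h]=\int\rho_q\,h'\,de . \tag{A2}
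$$

*Terms containing $w$.* Put $G=-w^2f+2wd_1\phi_\Delta$ and $J=wf-d_1\phi_\Delta$. The product rule for divided differences gives

$$
-\overline w^2[f]+2\overline wd_1[\phi_\Delta]=[G]+2a\overline J-\tfrac14a^2(e_+-e_-)(f_+-f_-).
$$

We integrate the three terms over a ball of radius $k_c\to\infty$.

- Since $G'=O(e^{-2})$, Eq. (A2) applies to $[G]$.
- Since $J=O(k^{-2})$, we have $\int_k(\overline J-J)=0$. The surface terms linear in $\pm\mathbf q$ cancel, and the remainder is $O(1/k_c)$.
- Since $e_+-e_-=A\mathbf k\cdot\mathbf q$ and $f=O(k^{-4})$, shifting $\mathbf k$ gives $\int_k(e_+-e_-)(f_+-f_-)=-2Qn$.

These terms thus contribute $\int\sigma G'\,de-\frac12a^2Qn$ to $\Pi_0-\Pi_q$, where

$$
G'=w^2\phi_{\varepsilon\varepsilon}+2wd_1\phi_{\varepsilon\Delta}-2aJ .
$$

*Pairing terms.* As $\gamma_+\gamma_-=-[\gamma]$, Eq. (A2) gives

$$
\int_k\gamma_+\gamma_-=\int\rho_q\gamma^2\,de=\frac{\pi\rho_0}2\big\langle(z+y)^{-1/2}\big\rangle. \tag{A3}
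$$

The Fourier transform of $\gamma$ is proportional to $\exp(-\sqrt{2z/A}\,r)/r$. Its squared modulus equals the square of the same function with $z$ replaced by

$$
\zeta(z)=(\mathrm{Re}\sqrt z)^2=\tfrac12(|z|+\mathrm{Re}\,z).
$$

By the convolution theorem and (A3),

$$
\int_k\gamma_+\gamma_-^*=\frac{\pi\rho_0}2\big\langle(\zeta(z)+y)^{-1/2}\big\rangle .
$$

Applying the case $q=0$ of this formula at $z+y$ and averaging over $t$ gives

$$
\int\rho_q|\gamma|^2\,de=\frac{\pi\rho_0}2\big\langle\zeta(z+y)^{-1/2}\big\rangle .
$$

Since $z$ is not real, $|z+y|<|z|+y$ for $y>0$. Thus $\zeta(z+y)<\zeta(z)+y$, and

$$
\int_k\gamma_+\gamma_-^*<\int\rho_q|\gamma|^2\,de . \tag{A4}
$$

The summands of $M_0-M_q$ and $M'_0-M'_q$ are $O((1+e+|\omega|)^{-3})$, and $\sigma=O(e^{-1/2})$. Sums and integrals may therefore be interchanged, and (A3) and (A4) yield

$$
\int_k(M_0-M_q)>\int\sigma\phi_{\Delta\Delta}\,de,\qquad \int_k(M'_0-M'_q)>0 .
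$$

*Combination.* We have shown that

$$
\Pi_0-\Pi_q\ge\int\sigma\big(w^2\phi_{\varepsilon\varepsilon}+2wd_1\phi_{\varepsilon\Delta}+d_1^2\phi_{\Delta\Delta}-2aJ\big)\,de-\tfrac12a^2Qn,
$$

with equality exactly when $d_1=d_2=0$. By convexity of $\phi$, the first three terms in parentheses sum to at least $\psi^2\phi_{\varepsilon\varepsilon}$, with equality if $d_1=0$.

Finally, $J'=af+\psi\phi_{\varepsilon\varepsilon}$ and $f'=-\phi_{\varepsilon\varepsilon}$. Two integrations by parts give

$$
\int\sigma J\,de=-\int(\sigma_1\psi+a\sigma_2)\,dm .
$$

The boundary terms $\sigma_1J$ and $\sigma_2f$ vanish at $e=0$ and are $O(e^{-1/2})$ at infinity. ∎

## Appendix B: Proof of Lemma 2

Let $r=\sqrt{\max(1-y/e,0)}\in[0,1]$. Then

$$
\rho_q=\rho\langle r\rangle,\qquad\sigma=\rho\langle1-r\rangle,\qquad\sigma_1=N\langle1-r^3\rangle,\qquad\sigma_2=\tfrac25eN\langle1-r^5\rangle,
$$

so that

$$
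X_1=\frac{3Q}{2e}\frac{\langle r\rangle}{\langle1-r\rangle},\qquad X_2=\frac{\langle1-r^3\rangle}{\langle1-r\rangle}\in[1,3].
$$

Since $\langle y\rangle=Q/6$, we have $Q\ge6e\langle1-r^2\rangle$, with equality if $Q\le4e$.

If $Q\le4e$, put $\beta=\langle(1-r)^2\rangle/\langle1-r\rangle$. Then $X_1=9\langle r\rangle(2-\beta)\le18-9\beta$. Also $1-r^3\ge3(1-r)-3(1-r)^2$, so $3-X_2\le3\beta$. Hence $3(3-X_2)\le18-X_1$.

If $Q>4e$, the substitution $v=4t(1-t)$ gives

$$
\langle r\rangle=\frac12\int_0^{4e/Q}\sqrt{\frac{1-vQ/4e}{1-v}}\,dv\le\frac{2e}Q<\frac12 .
$$

Thus $X_1\le6$, and $3(3-X_2)\le6<18-X_1$.

For $X_3$, the Cauchy–Schwarz inequality gives $\sigma_1^2/\sigma\le\frac23eN\langle(1-r)(1+r+r^2)^2\rangle$. Therefore

$$
\begin{aligned}
\frac Qe\Big(\frac16-X_3\Big)&\ge\Big\langle1-r^2+\tfrac45(1-r^5)-\tfrac23(1-r)(1+r+r^2)^2\Big\rangle\\
&=\tfrac1{15}\big\langle(1-r)^2(17+24r+6r^2-2r^3)\big\rangle\ge0 .\qquad∎
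\end{aligned}
$$

## Appendix C: The current term

At second order, static variations that are even and odd under time reversal decouple. The variables $\delta n$ and $d_1$ are even, while $d_2$ and $\mathbf j$ are odd. The current term in (1) therefore does not affect $\chi(q)$. For $A\le1$ it is nonnegative, so only $A>1$ needs an argument.

Let $F_2$ be the second-order change of the free energy, without the current term, under an odd variation of the quasi-particle state and the pairing field at $q\ne0$. At a stationary uniform state $H_0$ is nonnegative in $d_2$, so $F_2$ is positive by Theorem 2.

Introduce a vector potential through $\mathbf k\to\mathbf k+\mathbf v(\mathbf r)$. This adds $A\int(\mathbf v\cdot\mathbf j+n\mathbf v^2/2)$ to $F_2$. The longitudinal part of $\mathbf v$ is removed by a gauge transformation. A transverse mode of amplitude $v$, polarized along $x\perp\mathbf q$, does not mix with $d_2$. It changes the minimum by $\frac12(An-\Pi^\perp_q)v^2$ per unit volume, where

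$$
\Pi_q^\perp=A^2\int_kk_x^2\;2T\sum_\omega\frac{\omega^2-\Delta^2-\varepsilon_+\varepsilon_-}{(\tilde\omega^2+\varepsilon_+^2)(\tilde\omega^2+\varepsilon_-^2)}\le A^2\int_kk_x^2[\phi_\varepsilon].
$$

The shift used for (A2) leaves $k_x$ unchanged. The right side therefore equals $A\int\langle N(e-y)\rangle\,dm\le An$.

It follows that $F_2+A\int(\mathbf v\cdot\mathbf j+n\mathbf v^2/2)\ge0$ for every $\mathbf v$. Choosing $\mathbf v=-\mathbf j/n$ gives $F_2\ge A\int\mathbf j^2/2n$. For $A>1$ the full second variation then satisfies

$$
F_2-(A-1)\int\frac{\mathbf j^2}{2n}\ge\frac{F_2}A>0 .
$$
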